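\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\newcommand{\tX}{\widetilde{X}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[The Cornered Exponential Map Theorem]{A Short Proof of the Exponential Map Theorem for Cornered Asymptotically Hyperbolic Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of McKeown's theorem that, near the corner of a cornered asymptotically hyperbolic manifold, the normal exponential map of the finite boundary extends to a diffeomorphism onto a neighborhood of the blown-up corner. When a defining function for infinity is taken as time, the singular part of the geodesic Hamiltonian depends on time alone and can be discarded. The theorem then follows from smooth dependence on initial conditions and the inverse function theorem. The argument needs no estimates, and it applies to every 0-edge metric that is asymptotically hyperbolic along the infinite boundary. As an application, the normal forms at the corner are recovered.
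\end{abstract}

\maketitle

\section{Introduction}

The tubular neighborhood theorem says that the normal exponential map of a compact hypersurface is a diffeomorphism for a short time. To continue it for all time, one ordinarily needs hypotheses of Cartan--Hadamard type: a sign on the curvature, together with convexity or topological conditions on the hypersurface, as in \cite{Her63} and \cite{BO69}. An asymptotically hyperbolic (AH) manifold has a collar theorem of its own at infinity, the geodesic normal form of \cite{GL91}. McKeown \cite{McK19} proved a theorem that joins the two, for AH manifolds with a finite boundary reaching out to infinity. It supplies the gauge for his formal theory of cornered Einstein metrics \cite{McK17}. In this paper we show that, in suitable variables, his theorem is again a statement about a smooth flow on a compact time interval.

The setting is a manifold $X$ whose infinite boundary $M$ and finite boundary $Q$ meet in a compact corner $S$. The model is a wedge in the hyperbolic upper half-space. In polar coordinates about its edge, the wedge is $\{0\le\theta\le\theta_0\}$ and the metric is
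\[
  g=\csc^2\theta\left[d\theta^2+\frac{d\rho^2+|dx|^2}{\rho^2}\right].
\]
Our method is already visible here. A unit covector $\sigma\,d\theta+\eta$ with $\sigma<0$ satisfies
\[
  -\sigma=\csc\theta-\frac{\rho^2\sin\theta\,|\eta|^2}{1+\sqrt{1-\rho^2\sin^2\theta\,|\eta|^2}},
\]
and the right side is the Hamiltonian for geodesics parametrized by $\theta$. Its only singular term, $\csc\theta$, is a function of time and so does not enter Hamilton's equations.

In general, polar coordinates are introduced by blowing up $S$. This gives a space $\tX$ with faces $\tM$, $\tQ$, and $\tS$. The metrics of \cite{McK19}, called \emph{admissible}, are 0-edge metrics on $\tX$ that are AH along $\tM$ and have a prescribed form along $\tS$; definitions are in Section~\ref{sec:setup}. Let $\nu$ be the inward unit normal to $\tQ\setminus\tS$. For $V\subset\tQ$ open, the inward normal bundle $N_+(V\setminus\tS)$ consists of the vectors $t\nu_q$ with $t\geq0$. Giving $t\nu_q$ the coordinates $(u,q)=(e^{-t},q)$, we compactify it to
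\[
  \overline{N_+(V\setminus\tS)}=[0,1]_u\times V.
\]
This is the compactification of \cite{McK19}, where the coordinate is $\tau=1-u$. The main result is the following.

\begin{theorem}\label{thm:main}
Let $\tX$ be the blowup of a cornered space. Let $g$ be an admissible metric on $\tX$ or, more generally, any 0-edge metric that is AH along $\tM$. Then $\tQ\cap\tS$ has a neighborhood $V$ in $\tQ$ such that the normal exponential map is defined on all of $N_+(V\setminus\tS)$ and extends to a diffeomorphism from $\overline{N_+(V\setminus\tS)}$ onto a neighborhood $\tU$ of $\tS$ in $\tX$.
\end{theorem}

For admissible metrics this is \cite[Theorem 1.1]{McK19}. Two normal forms follow from it. For admissible metrics they are Theorems 1.2 and 1.4 of that paper.

\begin{theorem}\label{thm:normal}
Let $g$ be as in Theorem~\ref{thm:main}. For every small enough neighborhood $V$ of $\tQ\cap\tS$ in $\tQ$, there is a unique diffeomorphism $\psi$ from $[0,1]_u\times V$ onto a neighborhood $\tU$ of $\tS$ such that $\psi|_{\{1\}\times V}=\id_V$ and
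\[
  \psi^*g=\frac{du^2+h_u}{u^2},
\]
with $h_u$, $0\le u\le1$, a smooth family of conformally compact metrics on $V$. It takes $\{u=0\}$ onto $\tM\cap\tU$ and $\{u=1\}$ onto $\tQ\cap\tU$.
\end{theorem}

\begin{theorem}\label{thm:angle}
Suppose in addition that $g$ is admissible and that $M$ and $Q$ meet at a constant angle $\theta_0$. Replace $u$ by the coordinate $\theta\in[0,\theta_0]$ given by $\tan(\theta/2)=u\tan(\theta_0/2)$. Then
\[
  \psi^*g=\frac{d\theta^2+h_\theta}{\sin^2\theta},
\]
with $h_\theta$ a smooth family of AH metrics on $V$, and this form again determines $\psi$. On $\tS$, $\theta$ equals the angle function $\Theta$. For any defining function $\rho$ of $\partial V=\tQ\cap\tS$ in $V$, the value of $\rho^2h_\theta$ along $\partial V$ is independent of $\theta$.
\end{theorem}

The only earlier proof of Theorem~\ref{thm:main} known to us is that of \cite{McK19}, which comes from the thesis \cite{McK16}. It has four stages:
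\begin{enumerate}
\item Adapted polar coordinates are built from the Graham--Lee normal form of an extension of $X$.
\item The normal geodesics are confined by a Hessian identity for $\cot\theta$ and differential inequalities.
\item The flow is regularized at infinity by successively improved estimates, following \cite{Maz86}.
\item Injectivity is proved by lifting homotopies, following \cite{Her63}.
\end{enumerate}
Here stage (1) is unnecessary, stages (2) and (3) are replaced by the single formula \eqref{eq:H}, and stage (4) becomes a compactness argument of a few lines. No result of \cite{McK19} is used.

Several of the ingredients are known. We keep three ideas from \cite[Section 4]{McK19}: to parametrize geodesics by a defining function for $\tM$, to solve the equations over $\tS$ first, and to check invertibility of the differential only there. That the AH geodesic flow becomes smooth once a logarithm is subtracted or time is rescaled is shown in various forms in \cite{MSV14,SW14,CH16,GGSU19}; see also \cite{Maz86,CN25}. The closest of these to our argument is \cite{SW14}, where the lifted Hamilton field is smooth, tangent to a front face, and transverse to infinity. Hamiltonian flow-outs give normal forms for edge metrics in \cite{GK12}, but there the flow is transverse to the edge face. Using a coordinate as time on an energy level is the classical isoenergetic reduction \cite[\S45]{Arn89}, and the compactness argument is the standard one of \cite[Chapter 1, \S3, Exercise 10]{GP74}. What we add is the observation that the reduced Hamiltonian is smooth at $\tM$ and $\tS$ simultaneously, and that its equations over $\tS$ are linear whatever the metric is there.

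Section~\ref{sec:setup} recalls the definitions and writes the dual metric in a convenient form. Section~\ref{sec:geod} constructs the normal geodesics, and Section~\ref{sec:exp} shows that they fill out a neighborhood of $\tS$ diffeomorphically. The theorems are deduced in Section~\ref{sec:proofs}. Apart from the collar of a corner, we rely only on smooth dependence for ordinary differential equations, the inverse function theorem, the Hamiltonian description of geodesics, and, for the normal forms, the Gauss lemma.

\section{Blowups and 0-Edge Metrics}\label{sec:setup}

The definitions of cornered spaces, 0-edge metrics, and admissibility are those of \cite{McK19}. A \emph{cornered space} is a manifold with corners $X^{n+1}$ whose boundary is the union of two hypersurfaces $M$ and $Q$. Their common boundary $S=M\cap Q$ is nonempty and compact, and is the whole corner of $X$. Let $r$ be a defining function for $M$. A metric $g_+$ on $X\setminus M$ is \emph{cornered AH} if $r^2g_+$ extends to a smooth metric on $X$ and $|dr|_{r^2g_+}=1$ along $M$.

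Let $s$ be a defining function for $Q$. The corner has a collar
\[
  \{(r,s):r,s\ge0,\ r+s<\varepsilon\}\times S,
\]
and the blowup $b:\tX\to X$ is obtained by passing to polar coordinates in $(r,s)$; see \cite{Mel96}. The functions
\[
  v=\frac{r}{r+s},\qquad \rho=r+s
\]
give the same smooth structure. Indeed, if $\alpha\in[0,\pi/2]$ is the polar angle, then $v=\sin\alpha/(\sin\alpha+\cos\alpha)$ has positive derivative in $\alpha$, and $\rho$ is $\sin\alpha+\cos\alpha$ times the radius. So a neighborhood of $\tS=b^{-1}(S)$ in $\tX$ is the product
\[
  [0,1]_v\times B,\qquad B=S\times[0,\varepsilon)_\rho,
\]
in which the lifts of $M$ and $Q$ are $\tM=\{v=0\}$ and $\tQ=\{v=1\}$, and $\tS=\{\rho=0\}$. The fibers of $b|_{\tS}$ are the segments $[0,1]\times\{q\}$ with $q\in\partial B$. We identify $B$ with $\{1\}\times B\subset\tQ$.

A smooth vector field on $\tX$ is a \emph{0-edge vector field} if it vanishes on $\tM$ and is tangent to the fibers of $\tS$. Let $y^1,\dots,y^n$ be local coordinates on $B$ with $y^n=\rho$. The 0-edge vector fields are the sections of a bundle ${}^{0e}T\tX$, which has the following frame and dual frame:
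\begin{equation}\label{eq:frame}
  v\,\partial_v,\quad v\rho\,\partial_{y^\mu};\qquad\qquad \frac{dv}{v},\quad\frac{dy^\mu}{v\rho}.
\end{equation}

\begin{definition}
A \emph{0-edge metric} is a smooth, positive definite section $g$ of $S^2({}^{0e}T^*\tX)$. We call it \emph{AH along $\tM$} if $|dv/v|_g=1$ on $\tM$. It is \emph{admissible} if $g=b^*g_++\mathcal L$, where $g_+$ is a cornered AH metric and $\mathcal L$ is a smooth section of $S^2({}^{0e}T^*\tX)$ vanishing on $\tM\cup\tS$.
\end{definition}

In the AH condition, $v$ may be replaced by any defining function for $\tM$, because the differential of a smooth function vanishes on $\tM$ as a section of ${}^{0e}T^*\tX$. Away from $\tS$ we may use $r$. For an admissible metric this gives $|dv/v|_g=|dr/r|_{g_+}=1$ on $\tM\setminus\tS$, and hence on $\tM$ by continuity. Thus \emph{admissible metrics are AH along $\tM$}. Nothing else about them is needed until the proof of Theorem~\ref{thm:angle}.

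\begin{lemma}\label{lem:square}
Let $g$ be a 0-edge metric that is AH along $\tM$. Write covectors on $[0,1]\times B$ as $\xi=\sigma\,dv+\eta$, with $\eta\in T^*B$. Then
\begin{equation}\label{eq:square}
  |\xi|_g^2=\frac{v^2}{a^2}\bigl(\sigma+\rho\,\eta(W)\bigr)^2+v^2\rho^2|\eta|^2,\qquad a=1+vf>0,
\end{equation}
where $f$ is a smooth function, $W$ a smooth vector field, and $|\cdot|^2$ a smooth cometric on $B$, all depending smoothly on $v\in[0,1]$.
\end{lemma}

\begin{proof}
By \eqref{eq:frame}, $|\xi|_g^2$ is a positive definite quadratic form in $(v\sigma,v\rho\eta)$ whose coefficients are smooth on $[0,1]\times B$. Completing the square in $v\sigma$ gives \eqref{eq:square} with $a=|dv/v|_g^{-1}$. Since $a=1$ at $v=0$, the function $f=(a-1)/v$ is smooth.
\end{proof}

\subsection{Notation}
From now on $g$ is as in Lemma~\ref{lem:square}. We write $O(\rho^j)$ for $\rho^j$ times a smooth quantity, and we set $V_\delta=S\times[0,\delta)\subset B$. In order to work on a manifold without boundary, we put $\hB=S\times(-\varepsilon,\varepsilon)$ and extend $f$, $W$, and the quadratic form $|\cdot|^2$ smoothly, in any way, to $\R\times\hB$. We continue to write $a=1+vf$.

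\section{The Normal Geodesics}\label{sec:geod}

On the open set $\Omega=\{v^2\rho^2|\eta|^2<1\}\subset\R_v\times T^*\hB$, define $\lambda=\sqrt{1-v^2\rho^2|\eta|^2}$ and
\begin{equation}\label{eq:H}
  H=\rho\,\eta(W)+\frac{a\lambda-1}{v}
   =f+\rho\,\eta(W)-\rho^2\,\frac{av|\eta|^2}{1+\lambda}.
\end{equation}
The second expression shows that $H$ is smooth on all of $\Omega$, including where $v=0$ or $\rho=0$. Regarding $v$ as time, we consider the initial value problem
\begin{equation}\label{eq:ham}
  \frac{dy}{dv}=\frac{\partial H}{\partial\eta},\qquad
  \frac{d\eta}{dv}=-\frac{\partial H}{\partial y},\qquad
  (y,\eta)|_{v=1}=(q,0),
\end{equation}
where $q\in\hB$. We denote the base point of its maximal solution in $\Omega$ by $y(v,q)$.

\begin{proposition}\label{prop:flow}
For some $\delta>0$, the solution of \eqref{eq:ham} exists and is smooth in $(v,q)$ on an open subset of $\R\times\hB$ containing $[0,1]\times V_\delta$. On this set,
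\begin{equation}\label{eq:fix}
  y(v,q)=q\quad\text{if }\rho(q)=0,\qquad\text{and}\qquad \rho(y(v,q))=c(v,q)\rho(q)
\end{equation}
for a smooth positive function $c$.
\end{proposition}

\begin{proof}
By \eqref{eq:H}, $\partial H/\partial\eta=O(\rho)$, and over $\{\rho=0\}$ the equations are
\[
  \frac{dy}{dv}=0,\qquad \frac{d\eta}{dv}=-d_yf-\eta(W)\,d\rho .
\]
So if $\rho(q)=0$, then $y$ stays at $q$ while $\eta$ solves an inhomogeneous linear equation in $T_q^*\hB$. As $\Omega$ contains every covector over $\{\rho=0\}$, this solution exists for all $v$. The domain of a smooth flow is open. Ours contains the compact set $[0,1]\times\partial B$, and therefore contains $[0,1]\times V_\delta$ for some $\delta>0$. Finally, along the solutions $d\rho/dv=\kappa\rho$ with $\kappa(v,q)$ smooth, so \eqref{eq:fix} holds with $c=\exp\int_1^v\kappa(w,q)\,dw$.
\end{proof}

Define
\[
  \Phi(v,q)=(v,y(v,q)).
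\]
By \eqref{eq:fix}, $\Phi$ maps $[0,1]\times V_\delta$ into $[0,1]\times B\subset\tX$. It sends points with $0<v<1$ and $\rho>0$ to the interior of $\tX$. We next identify the curves $\Phi(\cdot,q)$ as geodesics.

\begin{proposition}\label{prop:geod}
For $q\in V_\delta\setminus\tS$ and $0<v\le1$,
\begin{equation}\label{eq:time}
  \Phi(v,q)=\exp\bigl(t(v,q)\,\nu_q\bigr),\qquad\text{where}\quad
  t(v,q)=\int_v^1\frac{a}{\lambda}\,\frac{dw}{w}
\end{equation}
and $a/\lambda$ is evaluated on the solution of \eqref{eq:ham} at time $w$.
\end{proposition}

\begin{proof}
We work on the cotangent bundle over $\{v>0,\ \rho>0\}$, and write $\Xi_F$ for the Hamilton vector field of a function $F$. For $(v,y,\eta)\in\Omega$, set
\[
  P=\sigma+\frac1v+H=\sigma+\rho\,\eta(W)+\frac{a\lambda}{v}.
\]
Then \eqref{eq:square} factors as
\[
  \tfrac12\bigl(|\xi|_g^2-1\bigr)=\frac{v^2}{2a^2}\,P\left(P-\frac{2a\lambda}{v}\right).
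\]
Hence $\{P=0\}$ consists of unit covectors, and on this set the generator of the geodesic flow is
\[
  \Xi_{|\xi|_g^2/2}=-\frac{v\lambda}{a}\,\Xi_P .
\]
The integral curves of $\Xi_P$ in $\{P=0\}$ are therefore reparametrized geodesics, whose arc length $t$ satisfies $dv/dt=-v\lambda/a$.

Since $\partial P/\partial\sigma=1$, we may use $v$ as the parameter of these curves. The term $1/v$ does not depend on $y$ or $\eta$, so $(y,\eta)$ evolves by the equations in \eqref{eq:ham}, and $\sigma$ is recovered from $P=0$. At $v=1$ and $\eta=0$, the condition $P=0$ gives $\xi=-a\,dv$. This is the inward unit conormal to $\tQ$, the covector dual to $\nu_q$.
\end{proof}

\section{The Extended Exponential Map}\label{sec:exp}

According to \eqref{eq:time}, the exponential map is $\Phi$ composed with a change of parameter. We show that both are diffeomorphisms.

\begin{lemma}\label{lem:param}
The map $\Lambda(v,q)=(e^{-t(v,q)},q)$ extends to a diffeomorphism of $[0,1]\times V_\delta$ onto itself.
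\end{lemma}

\begin{proof}
Along the solutions of \eqref{eq:ham}, $a/\lambda$ is a smooth positive function on $[0,1]\times V_\delta$, and it equals $1$ at $v=0$. Write it as $1+vm$ with $m$ smooth. Then
\[
  u:=e^{-t}=v\exp\int_1^v m(w,q)\,dw,\qquad
  \frac{\partial u}{\partial v}=\frac a\lambda\,\exp\int_1^v m(w,q)\,dw>0 .
\]
Thus $u$ is smooth on $[0,1]\times V_\delta$, and for each $q$ it increases from $0$ to $1$ with nonzero derivative.
\end{proof}

\begin{proposition}\label{prop:diffeo}
For small enough $\delta$, $\Phi$ is a diffeomorphism from $[0,1]\times V_\delta$ onto an open neighborhood of $\tS$ in $\tX$.
\end{proposition}

\begin{proof}
By \eqref{eq:fix}, $\Phi$ is the identity on $\{\rho=0\}$, and $\Phi^*d\rho=c\,d\rho$ there with $c>0$. So $d\Phi$ is invertible along the compact set $\tS$, and hence on $[0,1]\times V_\delta$ for small $\delta$. Near each such point, $\Phi$ is a local diffeomorphism of $\R\times\hB$. It preserves $v$ and the sign of $\rho$, so it restricts to a local diffeomorphism from $[0,1]\times V_\delta$ to $[0,1]\times B$. In particular the image is open in $\tX$, and it contains $\tS$.

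Suppose this restriction is not injective for any $\delta$. Then there are points $p_j\ne p_j'$ with $\Phi(p_j)=\Phi(p_j')$ and $\rho(p_j),\rho(p_j')\to0$. After passing to a subsequence, they converge to points $p,p'\in\tS$, and $p=\Phi(p)=\Phi(p')=p'$. This is impossible, since $\Phi$ is injective near $p$.
\end{proof}

\section{Proofs of the Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $V=V_\delta$ as in Proposition~\ref{prop:diffeo}, and set $\psi=\Phi\circ\Lambda^{-1}$. By that proposition and Lemma~\ref{lem:param}, $\psi$ is a diffeomorphism from $[0,1]_u\times V$ onto a neighborhood $\tU$ of $\tS$. By Proposition~\ref{prop:geod},
\[
  \psi(e^{-t},q)=\exp(t\nu_q)\qquad\text{for all }t\ge0\text{ and }q\in V\setminus\tS. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Restrict $\psi$ to $[0,1]\times V$, where $V\subset V_\delta$ is any open neighborhood of $\partial B$. The Gauss lemma gives $\psi^*g=dt^2+g_t$, which is the stated form with $h_u=u^2g_{-\log u}$. By construction, $\psi$ is the identity on $\{u=1\}$, takes $\{u=0\}$ onto $\tM\cap\tU$, and takes the segments $[0,1]\times\{q\}$, $q\in\partial B$, onto the fibers of $\tS$. It therefore preserves 0-edge vector fields, and $\psi^*g$ is a 0-edge metric. Consequently the matrix
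\[
  \rho^2(h_u)_{\mu\nu}=(\psi^*g)\bigl(u\rho\,\partial_{y^\mu},\,u\rho\,\partial_{y^\nu}\bigr)
\]
is smooth and positive definite on $[0,1]\times V$, as required.

For any $\psi$ with the stated properties, the curves $t\mapsto\psi(e^{-t},q)$ are unit speed geodesics leaving $\tQ$ normally at $q$. This determines $\psi$ on a dense set, and proves uniqueness.
\end{proof}

\begin{remark}
The normal form implies $|du/u|_g=1$, so the AH condition on $\tM$ near $\tS$ is necessary as well as sufficient for it. No curvature condition is involved. For example, let $k$ be a metric on $S$, let $t=-\log v$, and let $F>0$ be smooth with $F(t)=e^t$ for large $t$. Then $dt^2+F(t)^2\rho^{-2}(d\rho^2+k)$ satisfies our hypotheses, and its sectional curvatures $-F''/F$ can be positive arbitrarily close to $\tS$.
\end{remark}

For the last theorem, recall that a point of $\tS$ is an inward ray in $T_xX/T_xS$ for some $x\in S$. The function $\Theta$ is the angle, measured by $r^2g_+$, from the ray tangent to $M$. The constant angle hypothesis says that $\Theta=\theta_0$ on $\tQ\cap\tS$.

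\begin{proof}[Proof of Theorem~\ref{thm:angle}]
Since $d\theta/\sin\theta=du/u$ and $\sin\theta/u$ is smooth and positive, Theorem~\ref{thm:normal} gives the stated form, and its uniqueness, with $h_\theta$ conformally compact. The other assertions can be checked near one fiber of $\tS$ at a time. We write $\equiv$ for equality over $\tS$ of sections of the 0-edge bundles.

Along $S$ we have $|dr|_{r^2g_+}=1$. By the Gram--Schmidt process, there are local coordinates $(r,z,x^1,\dots,x^{n-1})$ on $X$, with $S=\{r=z=0\}$ and $z\ge0$ on $M$, such that
\[
  r^2g_+=dr^2+dz^2+k,\qquad k=k_{ij}(x)\,dx^idx^j,
\]
at points of $S$. Put $r=R\sin\vartheta$, $z=R\cos\vartheta$, and $x^n=R$. Then $(\vartheta,x^\mu)$ are coordinates on $\tX$ near the fiber, and $\vartheta=\Theta$ on $\tS$. The forms $d\vartheta/\sin\vartheta$ and $dx^\mu/r$ are a frame for ${}^{0e}T^*\tX$. As $\mathcal L\equiv0$,
\begin{equation}\label{eq:model}
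  g\equiv\frac{d\vartheta^2}{\sin^2\vartheta}+\frac{dR^2+k}{r^2}.
\end{equation}

Regard $\theta$ as a function on $\tU$. Both $\theta$ and $\vartheta$ are defining functions for $\tM$, so $G=\log\bigl(\tan(\theta/2)/\tan(\vartheta/2)\bigr)$ is smooth, and
\[
  \frac{d\theta}{\sin\theta}=\frac{d\vartheta}{\sin\vartheta}+dG
  \equiv(1+\sin\vartheta\,\partial_\vartheta G)\,\frac{d\vartheta}{\sin\vartheta}.
\]
The left side has unit length, so by \eqref{eq:model} the coefficient on the right is $\pm1$ on $\tS$. It is $1$ at $\vartheta=0$, and hence along the entire fiber. Thus $G$ is constant on fibers, and it vanishes on $\tQ\cap\tS$. We conclude that $\theta=\Theta$ and $\sin\theta/\sin\vartheta=1$ on $\tS$, and that $d\theta/\sin\theta\equiv d\vartheta/\sin\vartheta$.

Taking $g$-duals in the last relation gives $\psi_*(\sin\theta\,\partial_\theta)\equiv\sin\vartheta\,\partial_\vartheta$. Pairing with $dx^\mu/r$ then shows that $\partial_\theta(x^\mu\circ\psi)=O(\rho^2)$, so
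\begin{equation}\label{eq:quad}
  x^\mu(\psi(\theta,q))=x^\mu(q)+O(\rho^2),\qquad 1\le\mu\le n.
\end{equation}
In particular $r\circ\psi=R(q)\sin\theta\,(1+O(\rho))$. By \eqref{eq:model}, the ordinary smooth tensor $r^2g$ equals $dR^2+k$ at points of $\tS$. Pulling it back by $\psi(\theta,\cdot)$ and using \eqref{eq:quad}, we obtain
\[
  R^2h_\theta=dR^2+k\qquad\text{along }\partial V.
\]
So $h_\theta$ is AH, and $R^2h_\theta$ is independent of $\theta$ along $\partial V$. Another choice of defining function on $V$ multiplies this tensor by a factor independent of $\theta$.
\end{proof}

\begin{remark}
Reparametrizing the second factor by the diffeomorphism $\psi(0,\cdot)$ gives normal forms that fix $\tM$ instead of $\tQ$. In the constant angle case, one may further put $h_0$ in Graham--Lee normal form. These are Corollaries 1.3, 1.5, and 1.6 of \cite{McK19}.
\end{remark}

\end{document}
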